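\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Scale-free networks from ranking by PageRank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network whose new nodes link to the node of rank $R$ with probability
proportional to $R^{-\alpha}$ is expected to be scale-free, with exponent
$\gamma=1+1/\alpha$. For $0<\alpha<1$ this has been proved for ranking by
degree and for several rankings that ignore the links, but not for PageRank,
the criterion relevant to the Web. We prove it for PageRank, with any damping
factor and any number of links per node: the fraction of nodes with in-degree
at least $k$ is asymptotically between $k^{-1/\alpha}(\ln k)^{-C}$ and
$Ck^{-1/\alpha}$. The upper bound holds for every ranking rule, and $1/\alpha$
is the critical moment of the degree for a broad class of prestige measures
that accumulate with the links. The results extend to nodes that see only
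random samples of the network, and give $\gamma=19/9$ for the parameters
reported for search engines.
\end{abstract}

\maketitle

Long-tailed degree distributions are common in social and information
networks, and much work has gone into finding growth rules that produce them.
Preferential attachment~\cite{ba} is the best known, but it needs a linking
probability that is asymptotically linear in the degree~\cite{kr}. Fortunato,
Flammini and Menczer~\cite{ffm} proposed that nodes respond instead to the
\emph{rank} of their peers, choosing rank $R$ with probability proportional to
$R^{-\alpha}$. From continuum arguments and simulations with age, degree and
fitness, they concluded that the degree exponent is $\gamma=1+1/\alpha$ for any
prestige measure. They also derived exponents for partial information, and
applied them to the Web, where search engines rank by PageRank~\cite{bp}.

The closest rigorous work is that of Janssen and Pra{\l}at~\cite{jp}, which
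builds on protean graphs~\cite{lp}. For $0<\alpha<1$ they established the
exponent for ranking by age, by degree, by a random label and by certain random
initial ranks. They also showed that it is not valid for all rankings: putting
the youngest nodes first gives only logarithmic degrees. In each of their
schemes the ranking either ignores the links or follows the degrees, whose
counts obey closed equations. Other models attach in proportion to the
\emph{value} of PageRank~\cite{pru,bbh}, which allows a description by random
walks, or let a search engine favor a few popular pages~\cite{cfv}. To our
knowledge, growth driven by the PageRank \emph{ordering} has not been solved.
Replacing PageRank by in-degree is not justified, since in growing networks the
two can have different tail exponents~\cite{bo}.

Here we prove the predicted exponent for ranking by PageRank, with complete or
partial information. On the way we show that no ranking can give a heavier
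tail, and that a large class of rankings attains it in the sense of moments.

The network starts from one node. When there are $t$ nodes they are ranked, and
node $t+1$ sends $m$ links to them. The ranks of the targets are drawn
independently from a distribution $P_t(R)$, and repeated links count with
multiplicity. In Ref.~\cite{ffm}, $P_t(R)=R^{-\alpha}/H_t$ with
$H_t=\sum_{j\le t}j^{-\alpha}$. To cover partial information as well, we assume
only that $P_t$ is nonincreasing in $R$ and that
\begin{equation}
b^{-1}t^{a-1}R^{-a}\le P_t(R)\le b\,t^{a-1}R^{-a},\qquad 1\le R\le t,
\label{kernel}
\end{equation}
for constants $0<a<1$ and $b\ge1$. The original rule with $\alpha<1$ has
$a=\alpha$. A link then falls in a given set of $yt$ nodes with probability at
most
\begin{equation}
F(y)=\min(1,By^{1-a}),\qquad B=b/(1-a).
\label{F}
\end{equation}
When nodes are ranked by a score, higher scores come first and ties are broken
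uniformly at random once per step. PageRank with damping factor $c\in(0,1)$ is,
up to normalization, the score
\begin{equation}
X_v=1+\theta\sum_{w\to v}X_w,\qquad \theta=c/m.
\label{pr}
\end{equation}
Summing over $v$ gives $\sum_vX_v\le t/(1-c)$.

Let $Z_k(N)$ be the number of nodes with in-degree at least $k$ when the network
has $N$ nodes. Our main result is the following. \emph{Under
Eq.~\ref{kernel} and ranking by PageRank, there are constants $C$ and $k_0$,
depending only on $a,b,c,m$, such that almost surely, for every $k\ge k_0$,}
\begin{equation}
\frac{k^{-1/a}}{(\ln k)^{C}}\le\liminf_{N\to\infty}\frac{Z_k(N)}{N}
\le\limsup_{N\to\infty}\frac{Z_k(N)}{N}\le Ck^{-1/a}.
\label{main}
\end{equation}
The cumulative distribution thus has exponent $\gamma-1=1/a$. With complete
information and $\alpha\ge1$ there is no nontrivial limit to describe. Nodes
without in-links rank last, and the ranks beyond any fixed fraction of $t$ get a
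vanishing share of the links, so $Z_1(N)=o(N)$.

Below, $C$ denotes positive constants that depend only on the model parameters
and may change from line to line, and $\asymp$ means equality up to such
constants. Statements about the network hold almost surely. We often use the
fact that a sum of $N$ bounded martingale differences is $o(N)$.

Let us begin with a completely arbitrary ranking, which may depend on the whole
past. The number of links that have hit a node already having in-degree at least
$k$ is at least $kZ_{2k}(N)$. Before size $N$ there are never more than $Z_k(N)$
such nodes, so by Eq.~\ref{F}
\[
kZ_{2k}(N)\le mB\sum_{t<N}\left(\frac{Z_k(N)}{t}\right)^{1-a}+o(N)
\le CN^aZ_k(N)^{1-a}+o(N).
\]
The numbers $u_j=2^{j/a}\limsup_N Z_{2^j}(N)/N$ therefore satisfy
$u_{j+1}\le Cu_j^{1-a}$, and are bounded. Since $Z_k$ is nonincreasing in $k$,
\emph{the upper bound in Eq.~\ref{main} holds for every ranking rule.}

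A lower bound requires that nodes keep a good rank long enough to collect links.
We call a nonnegative score \emph{cumulative} if it never decreases, if each
link received raises it by at least a fixed $\theta>0$, and if the scores of $t$
nodes sum to at most $Ct$. Examples are in-degree, in-degree plus a bounded
nonnegative fitness, and PageRank. Write $n_t(x)$ for the number of nodes with
score above $x$, and $q_r(t)$ for the $r$-th largest score. Cumulative scores
have two useful properties.

The first is that large scores are not too rare:
\begin{equation}
n_t(x)\ge t\,x^{-1/a}/C\qquad\text{for each $x\ge1$ and all large $t$.}
\label{tail}
\end{equation}
To see this, take a rational $\epsilon<1/5$, and put $r=\lceil\epsilon N\rceil$
and $q=q_r(N)$. For $N/2\le t\le N$, consider the sum of $\min(X_v,q+m\theta)$
over the $2r$ best nodes. It never decreases and is at most $2r(q+m\theta)$.
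Nodes with rank in $(r,2r]$ have score at most $q$, so each link to one of them
raises the sum by at least $\theta$. By Eq.~\ref{kernel} and the Chernoff bound
there are at least $r\epsilon^{-a}/C$ such links for all large $N$. Hence
$q\ge\epsilon^{-a}/C-m\theta$, which gives Eq.~\ref{tail}.

The second is a persistence criterion. For all large $t_2$, all $t_1<t_2$, all
$x$ and all integers $r\ge t_2^{2/3}$,
\begin{equation}
n_{t_1}(x)\ge r,\quad n_{t_2}(x)\le R\quad\Longrightarrow\quad
Z_k(t_2)\ge \frac r2\ \ \text{for}\ \
k=\left\lfloor\frac{(t_2-t_1)\,t_2^{a-1}}{4bR^{a}}\right\rfloor .
\label{persist}
\end{equation}
We may assume $k\ge1$. The $r$ best nodes at time $t_1$ keep a score above $x$,
and so a rank at most $R$, until $t_2$. Count the steps in $[t_1,t_2)$ whose
first link hits one of them while its in-degree is below $k$. This count is at
most $rk$. If $Z_k(t_2)<r/2$, more than $r/2$ of these nodes are eligible at
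every step, and by Eq.~\ref{kernel} the conditional probabilities add up to at
least $2rk$. The Azuma--Hoeffding inequality bounds the probability of such a
deviation by $e^{-r^2/2t_2}$. This is summable over $t_1,k\le t_2$, over
$t_2^{2/3}\le r\le t_2$ and over $t_2$, so the Borel--Cantelli lemma gives
Eq.~\ref{persist}.

These two facts already fix the critical moment. \emph{For any cumulative score,
if $Z_k(N)/N\to z_k$ for all $k$ along some sequence of sizes, then}
\begin{equation}
\limsup_{k\to\infty}\frac{\ln z_k}{\ln k}=-\frac1a .
\label{moment}
\end{equation}
In other words, the moments of any limiting degree distribution are finite below
order $1/a$ and infinite above it. For the proof, fix small $\eta,\epsilon>0$
and set $t_j=\lfloor N(1+\eta)^{-j}\rfloor$ and
$r_j=\lfloor\epsilon N2^{-j}\rfloor$. The bound on the total score gives
$q_{r_0}(t_0)\le C/\epsilon$. Since $r_j/t_j$ decays geometrically,
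Eq.~\ref{tail} shows that $q_{r_j}(t_j)$ exceeds this value for some $j$
independent of $N$. So $q_{r_j}(t_j)>q_{r_{j-1}}(t_{j-1})$ for some bounded $j$,
which we may take constant along a subsequence. Applying Eq.~\ref{persist} with
$x=q_{r_{j-1}}(t_{j-1})$ gives $z_k\ge\epsilon2^{-j}/2$ at an integer
$k\asymp\eta\,\epsilon^{-a}[2/(1+\eta)]^{ja}$. Define $\zeta$ by
$[2/(1+\eta)]^{1+\zeta}=2$. Then $z_k\ge\frac12(Ck/\eta)^{-(1+\zeta)/a}$. As
$\epsilon\to0$ this $k$ diverges, and as $\eta\to0$ we have $\zeta\to0$.
Together with the upper bound, this proves Eq.~\ref{moment}.

Let us now turn to PageRank, for which Eq.~\ref{main} asks for persistence at
\emph{every} scale. We must exclude that a large group of nodes with similar
scores take turns at the top. To do so we describe the network by a branching
process, in the spirit of the fringe and local limits of
Refs.~\cite{aldous,rtv,ghl}. The difference is that the rates are unknown here
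and may depend on time.

The score $X_v$ is determined by the subgraph induced by $v$ and the nodes with
a directed path to $v$. If this is a tree $T$ rooted at $v$, the score is
$X(T)=\sum_{w\in T}\theta^{d(w)}$, where $d$ is the depth. Let $\nu_T(t)$ count
the nodes whose subgraph is isomorphic to $T$. Let $G_t(x)/(mt)$ be the
probability, averaged over ties, that a given link hits a given node of score
$x$. If no node has score $x$, we use the nearest smaller score present. Then
$G_t$ is nondecreasing. A node with score at most $x$ has rank above $n_t(x)$,
so Eqs.~\ref{kernel} and~\ref{tail} give $G_t(x)\le Cx$ for each $x\ge1$ and all
large $t$. For the same reason, two links of one step land in a given copy of
$T$ with probability $O(t^{-2})$. The conditional mean of
$\nu_T(t+1)-\nu_T(t)$ is therefore
\[
\mathbf 1_{T=\bullet}+\frac1t\sum_{T'}\nu_{T'}(t)\,Q[G_t](T',T)+O(1/t).
\]
Here $\bullet$ is the one-node tree, and $Q[G]$ is the generator of the chain in
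which each node $w$ of a tree gains a child at rate $G(X_w)$. The increments of
$\nu_T$ are bounded, because out-degrees are at most $m$ and a link affects
$\nu_T$ only through nodes reached from its target in fewer than $|T|$ steps.
The accumulated fluctuations of $\nu_T$ are thus $o(t)$.

Fix a realization for which all the almost sure statements above hold. Take any
sequence $N\to\infty$ and set $t=\lfloor Ne^\tau\rfloor$, $\tau\in\mathbb R$. By
compactness and a diagonal argument there is a subsequence along which, for
every $T$, $\nu_T(t)/N\to y_T(\tau)$ uniformly and
$G_t(X(T))\to g_\tau(X(T))$ weak$^*$, on bounded intervals of $\tau$. The limit
$g_\tau(x)$ is nondecreasing in $x$ and at most $Cx$, and
\[
\frac{dy_T}{d\tau}=e^\tau\mathbf 1_{T=\bullet}
+\sum_{T'}y_{T'}\,Q[g_\tau](T',T),\qquad 0\le y_T\le e^\tau .
\]
This linear system is triangular in $|T|$ with nonpositive diagonal, so it has
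only one solution vanishing at $-\infty$:
\begin{equation}
y_T(\tau)=\int_{-\infty}^{\tau}e^s\,\mathbb P[\mathcal T_s(\tau)=T]\,ds,
\label{fringe}
\end{equation}
where $\mathcal T_s$ is the chain with rates $g$ started from $\bullet$ at time
$s$. The total rate of a tree is at most
$C\sum_wX_w\le C|T|/(1-\theta)$. Its size is thus dominated by a Yule process,
and $\sum_Ty_T=e^\tau$. No mass is lost in the limit, so $n_t(x)/N$ converges to
the sum of $y_T(\tau)$ over the trees with $X(T)>x$.

From here on we work with this limit. An \emph{individual} is a birth time $s$
together with a history of $\mathcal T_s$, and individuals are weighted by the
measure $e^s\,ds\,d\mathbb P$. We call the measure of a set $\mathcal B$ its
\emph{mass}, and write $\langle\,\cdot\,;\mathcal B\rangle$ for the integral over
$\mathcal B$. When $\mathcal B$ is omitted we integrate over all individuals
born so far. The root has score $X(\tau)$ and gains children at rate
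$\lambda(u)=g_u(X(u))$; both are set to zero before its birth. We have
$\langle X(\tau)\rangle\le e^\tau/(1-c)$, and by Eq.~\ref{tail} the mass of
$\{X(\tau)>x\}$ is at least $e^\tau x^{-1/a}/C$ for $x\ge1$. Moreover, for
almost every $u$ and \emph{any} set $\mathcal B$ of mass $r$,
\begin{equation}
\langle\lambda(u);\mathcal B\rangle\le m\,e^uF(re^{-u}).
\label{lorenz}
\end{equation}
Indeed, in the network select each node of type $T$ with probability $f_T$.
Eq.~\ref{F} and the concavity of $F$ give
$\sum_Tf_T\nu_TG_t(X(T))\le mtF(\sum_Tf_T\nu_T/t)$. This passes to the limit for
all rational $f$ of finite support, and then by approximation for all $f$ with
values in $[0,1]$. Taking for $f_T$ the conditional probability of $\mathcal B$
given type $T$ at time $u$ yields Eq.~\ref{lorenz}.

Since $g$ is unknown, we cannot compute the scores. Instead we bound them above
and below by one and the same unknown function. Let $M(u,\tau)\ge1$ be the mean
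score at time $\tau$ of an individual born at $u$. For $r\le e^\tau$, let
$S(r,\tau)$ be the largest value of $\langle X(\tau);\mathcal B\rangle$ over
sets of mass $r$, and define
\begin{equation}
J(r,\tau)=\int_{-\infty}^\tau e^uF(re^{-u})\,M(u,\tau)\,du .
\label{J}
\end{equation}
We will show that
\begin{equation}
\frac{J(r,\tau)}{C(1+\tau-\ln r)}\le S(r,\tau)\le CJ(r,\tau).
\label{sandwich}
\end{equation}

Some properties of $J$ are immediate. It is nondecreasing in both arguments, and
for $K\ge1$
\begin{equation}
r(e^\tau/r)^a\le J(r,\tau)\le \frac{e^\tau}{1-c},\qquad
J(Kr,\tau)\le K^{1-a}J(r,\tau).
\label{Jprop}
\end{equation}
The subtree of a child born at time $u$ is a fresh copy of $\mathcal T_u$,
because rates depend only on descendants. An individual born at $s$ therefore
has $\mathbb EX(\tau)=1+\mathbb EY$, where
$Y=\theta\int_s^\tau\lambda(u)M(u,\tau)\,du$. By Eq.~\ref{lorenz},
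\begin{equation}
\langle Y;\mathcal B\rangle\le cJ(r,\tau)\qquad
\text{for every $\mathcal B$ of mass $r$.}
\label{Y}
\end{equation}
The individuals born before $\ln r$ have mass $r$, so
$\int_{-\infty}^{\ln r}e^uM(u,\tau)\,du\le r+cJ(r,\tau)$. For $u>\ln r$ and
$\delta<1$ we have $F(\delta re^{-u})\le B\delta^{1-a}F(re^{-u})$. With
Eq.~\ref{Jprop}, these give
\[
J(\delta r,\tau)\le\left[c+B\delta^{1-a}+(re^{-\tau})^a\right]J(r,\tau).
\]
The bracket is below $(1+c)/2$ if $\delta$ is a small constant and
$r\le\epsilon_0e^\tau$, with $\epsilon_0$ another small constant. Iterating, we
find a constant $\sigma>0$ such that
\begin{equation}
J(r',\tau)\le C(r'/r)^\sigma J(r,\tau),\qquad r'\le r\le\epsilon_0e^\tau .
\label{small}
\end{equation}

The lower bound in Eq.~\ref{sandwich} comes from monotonicity. If one rooted
tree is contained in another, each of its nodes has a score no larger than the
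matching node. As $g$ is nondecreasing, the two chains can be coupled so that
the inclusion persists. Hence any node present at time $u$ has, at each later
time, an expected rate at least that of a node born at $u$. Now write
\[
X(\tau)=\sum_{w\in\mathcal T_s(u)}\theta^{d(w)}
\Big[1+\theta\sum_{w'\to w,\ w'\text{ born after }u}X_{w'}(\tau)\Big].
\]
Given the history up to $u$, each bracket has mean at least $M(u,\tau)$.
Following the best set of mass $r$ at time $u\in[\ln r,\tau]$, we obtain
$S(r,\tau)\ge S(r,u)M(u,\tau)$. The tail bound inherited from Eq.~\ref{tail},
together with $X\ge1$, gives
$S(r,u)\ge r(e^u/r)^a/C\ge e^uF(re^{-u})/C$. So the integrand of Eq.~\ref{J} is
at most $CS(r,\tau)$ on $[\ln r,\tau]$. The integral over $u<\ln r$ is the total
score of a set of mass $r$, and is at most $S(r,\tau)$. This proves the lower
bound.

For the upper bound we must show that the best individuals do not owe much of
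their score to fluctuations around $Y$. We use a convex function argument of the
type familiar for martingales~\cite{garsia}, and drop the argument $\tau$. Put
$x=J(r)/r$ and $p=2/a$, and define the convex function $\psi$ by $\psi(0)=0$ and
$\psi'(z)=x^{-1}\min(z/x,1)^{p-1}$. It satisfies
\[
\psi(z)\le\min\{z/x,(z/x)^p\},\qquad z\le x+x\psi(z),\qquad
z\psi'(z)\le p\psi(z),
\]
as well as $\psi(Kz)\le K^p\psi(z)$ and $\psi'(Kz)\le K^{p-1}\psi'(z)$ for
$K\ge1$. Choose $\delta>0$ with $c(1+\delta)^p<1$. Separating the cases
$z<\delta y$ and $z\ge\delta y$ gives
\begin{equation}
\psi(z+y)-\psi(z)\le(1+\delta)^p\psi(y)+(1+1/\delta)^{p-1}y\,\psi'(z).
\label{step}
\end{equation}
Build $X=1+\theta\sum_wX_w$ by adding the children of the root in order of
birth, and reveal the whole future of each child's subtree when it is born. In
this filtration, children still arrive at rate $\lambda(u)$ with independent
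histories, and the partial sum $z\le X$ accumulated before a birth is
predictable. Apply Eq.~\ref{step} to each addition, with $y=\theta X_w$, and
integrate over individuals. By convexity $\psi(\theta X_w)\le\theta\psi(X_w)$,
and by Eq.~\ref{lorenz} $\langle\lambda(u)\rangle\le me^u$. The first terms thus
add up to at most $c(1+\delta)^p\langle\psi(X)\rangle$. In the second terms we
may replace $X_w$ by its mean $M(u,\tau)$, and then bound $\psi'(z)$ by
$\psi'(X)$. The result is
\[
\langle\psi(X)\rangle\le e^\tau\psi(1)+c(1+\delta)^p\langle\psi(X)\rangle
+C\langle Y\psi'(X)\rangle .
\]
For $0<\eta<1$, separating the cases $Y\le\eta X$ and $Y>\eta X$ gives
$Y\psi'(X)\le\eta p\,\psi(X)+p\,\eta^{1-p}\psi(Y)$. Since
$\langle\psi(X)\rangle\le\langle X\rangle/x$ is finite, a small constant $\eta$
lets us absorb the $\psi(X)$ terms on the left:
\begin{equation}
\langle\psi(X)\rangle\le C\left[e^\tau\psi(1)+\langle\psi(Y)\rangle\right].
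\label{convex}
\end{equation}
By Eq.~\ref{Jprop}, $e^\tau\psi(1)\le e^\tau x^{-p}\le r$. Next, order the
individuals by decreasing $Y$. By Eq.~\ref{Y}, the first mass $r$ contributes at
most $cJ(r)/x\le r$ to $\langle\psi(Y)\rangle$. At position $\rho>r$,
Eqs.~\ref{Jprop} and~\ref{Y} give $Y\le J(\rho)/\rho\le x(r/\rho)^a$, so the rest
contributes at most $\int_r^\infty(r/\rho)^2d\rho=r$. Hence
$\langle\psi(X)\rangle\le Cr$, and
$S(r)\le xr+x\langle\psi(X)\rangle\le CJ(r)$. This completes the proof of
Eq.~\ref{sandwich}.

We can now verify persistence at every scale. Take $\epsilon$ small and
$L=\lceil\ln(1/\epsilon)\rceil$, and cut $[-1,0]$ into $L$ equal intervals. On
$[-1,0]$ the nondecreasing function $J(\epsilon,\cdot)$ lies between $\epsilon$
and $1/(1-c)$. So one of the intervals, say $[\tau_1,\tau_2]$, has
$J(\epsilon,\tau_2)\le CJ_1$, where $J_1=J(\epsilon,\tau_1)$. Fix a constant
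$A>\max(1/\sigma,1/a)$, and let
\[
r=\epsilon L^{-A},\qquad R=\epsilon L^{A}.
\]
Let $X^*(\rho,\tau)$ be the score at position $\rho$ in decreasing order, so
that $S(r,\tau)=\int_0^rX^*(\rho,\tau)\,d\rho$. By Eqs.~\ref{sandwich}
and~\ref{small}, $S(\epsilon,\tau_1)\ge J_1/(CL)$, whereas
$S(r,\tau_1)\le CL^{-\sigma A}J_1$. For small $\epsilon$ it follows that
\[
X^*(r,\tau_1)\ge\frac{S(\epsilon,\tau_1)-S(r,\tau_1)}{\epsilon}
\ge\frac{J_1}{CL\epsilon}.
\]
On the other hand, Eqs.~\ref{sandwich} and~\ref{Jprop} give
\[
X^*(R,\tau_2)\le\frac{S(R,\tau_2)}{R}\le\frac{CJ_1}{L^{aA}\epsilon},
\]
which is strictly smaller when $\epsilon$ is small. Choose $x$ strictly between
the two bounds, and return to the network at times
$t_i=\lfloor Ne^{\tau_i}\rfloor$. For large $N$ in our subsequence,
$n_{t_1}(x)\ge rN/2$, $n_{t_2}(x)\le2RN$ and $t_2-t_1\ge N/(CL)$. By
Eq.~\ref{persist},
\[
Z_k(N)\ge\tfrac15\,\epsilon L^{-A}N\qquad\text{for all integers }
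k\le\epsilon^{-a}L^{-1-aA}/C .
\]
For $k\ge k_0$ the condition is met by $\epsilon=k^{-1/a}(\ln k)^{-A'}$, with a
constant $A'>A+1/a$. Then $Z_k(N)/N\ge k^{-1/a}(\ln k)^{-C}$. Every sequence of
sizes has a subsequence of the kind we used, and the constants do not depend on
it. The lower bound in Eq.~\ref{main} follows.

So far the linking probability has been any function obeying Eq.~\ref{kernel}.
Let us check that this includes the model with partial information of
Ref.~\cite{ffm}. Each node enters a sample independently with probability $h$,
and the link goes to the node of rank $j$ \emph{within the sample} with
probability proportional to $j^{-\alpha}$. We let each link use its own draw of
$h$ and of the sample, as when it results from a separate query. If the sample
is empty the whole draw is repeated, which for $h\ge1/t$ changes probabilities
by a bounded factor. In one draw, the node of global rank $R$ is chosen with
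probability
\begin{equation}
P_t(R|h)=h\,\mathbb E\!\left[\frac{(1+\xi)^{-\alpha}}{H_{1+\xi+\xi'}}\right]
\asymp\frac{h\,(1+hR)^{-\alpha}}{H_{\lceil ht\rceil}},\qquad 1/t\le h\le1,
\label{sample}
\end{equation}
where $\xi\sim\mathrm{Bin}(R-1,h)$ and $\xi'\sim\mathrm{Bin}(t-R,h)$ are
independent. For the lower estimate, $\xi\le2hR$ and $\xi'\le2ht$ hold together
with probability at least $1/4$, and $H_{5n}\le5H_n$. For the upper one, use
$1/H_j\le(1+n/j)/H_n$ with $n=\lceil ht\rceil$, and then the Cauchy--Schwarz
inequality. Both resulting factors are controlled by
$\mathbb E(1+\xi)^{-q}\le C_q(1+\mathbb E\xi)^{-q}$, which holds for any binomial
variable by the Chernoff bound. Finally, exchanging the nodes of ranks $R$ and
$R+1$ in the sample shows that $P_t(R|h)$ is nonincreasing in $R$.

If $h$ is constant and $\alpha<1$, Eq.~\ref{sample} gives Eq.~\ref{kernel} with
$a=\alpha$. Suppose instead that $h$ has density $h^{-\beta}/W_t$ on $[1/t,1]$.
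For $\alpha\ne1$ put $\hat\alpha=\min(\alpha,1)$, so that
$H_n\asymp n^{1-\hat\alpha}$. Averaging Eq.~\ref{sample} with $y=hR$ yields
\[
P_t(R)\asymp\frac{t^{\hat\alpha-1}R^{\beta-\hat\alpha-1}}{W_t}
\int_{R/t}^{R}y^{\hat\alpha-\beta}(1+y)^{-\alpha}\,dy .
\]
If $1<\beta<1+\hat\alpha$, then $W_t\asymp t^{\beta-1}$. The integral converges
at both $0$ and $\infty$, and for $t\ge4$ its range contains $[1/2,1]$ or
$[1,2]$, so it is $\asymp1$. If $\alpha<1$ and $\beta<1$, then $W_t\asymp1$ and
the integral is $\asymp R^{1-\beta}$. Eq.~\ref{kernel} therefore holds with
\begin{equation}
a=\begin{cases}
2-\beta, & \alpha>1,\ \ 1<\beta<2,\\
\alpha, & \alpha<1,\ \ \beta<1,\\
1+\alpha-\beta, & \alpha<1,\ \ 1<\beta<1+\alpha .
\end{cases}
\label{phases}
\end{equation}
The values $\gamma=1+1/a$ are the three exponents obtained by approximation in
Ref.~\cite{ffm}. In these regions they now hold for PageRank in the sense of
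Eq.~\ref{main}, and for every cumulative score in the sense of Eq.~\ref{moment}.

Compared with the earlier analysis of specific schemes, these results go further
in three ways. First, they determine the degree exponent for a ranking that
depends on paths of all lengths and reshapes those paths as the network grows.
Second, they treat whole classes of rankings: none has a heavier tail than
$k^{-1/a}$, and all cumulative ones share the critical moment $1/a$. Third, they
cover partial information. They also have limits. We have not shown that
$Z_k(N)/N$ converges under PageRank, nor removed the logarithm in
Eq.~\ref{main}, and we take $N\to\infty$ at fixed $k$. For age, degree and
fitness with complete information, the estimates of Ref.~\cite{jp} remain
sharper.

The Web is the case that calls for both PageRank and partial information. The
search engine data quoted in Ref.~\cite{ffm} give $\alpha=1.6$ for the clicks on
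ranked results and $\beta=1.1$ for the sizes of the hit sets. These values fall
in the first line of Eq.~\ref{phases}, with $a=0.9$. If pages are ordered by
their PageRank and each link is found through an independent query,
Eq.~\ref{main} gives $\gamma=19/9\approx2.11$, close to the measured in-degree
exponent of $2.1$~\cite{broder}. This conclusion no longer relies on identifying
PageRank with in-degree, and it is the same for every damping factor.

\begin{thebibliography}{99}
\bibitem{ba} A.-L. Barab\'asi and R. Albert, Science \textbf{286}, 509 (1999).
\bibitem{kr} P. L. Krapivsky and S. Redner, Phys. Rev. E \textbf{63}, 066123
(2001).
\bibitem{ffm} S. Fortunato, A. Flammini, and F. Menczer, Phys. Rev. Lett.
\textbf{96}, 218701 (2006); arXiv:cond-mat/0602081.
\bibitem{bp} S. Brin and L. Page, Comput. Netw. ISDN Syst. \textbf{30}, 107
(1998).
\bibitem{jp} J. Janssen and P. Pra{\l}at, SIAM J. Discrete Math. \textbf{24},
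420 (2010); arXiv:0908.3436.
\bibitem{lp} T. {\L}uczak and P. Pra{\l}at, Internet Math. \textbf{3}, 21
(2006).
\bibitem{pru} G. Pandurangan, P. Raghavan, and E. Upfal, Internet Math.
\textbf{3}, 1 (2006).
\bibitem{bbh} S. Banerjee, S. Bhamidi, and X. Huang, \emph{Co-evolving dynamic
networks}, arXiv:2203.11877.
\bibitem{cfv} S. Chakrabarti, A. Frieze, and J. Vera, Internet Math.
\textbf{3}, 361 (2006).
\bibitem{bo} S. Banerjee and M. Olvera-Cravioto, Ann. Appl. Probab.
\textbf{32}, 3060 (2022).
\bibitem{aldous} D. Aldous, Ann. Appl. Probab. \textbf{1}, 228 (1991).
\bibitem{rtv} A. Rudas, B. T\'oth, and B. Valk\'o, Random Struct. Algorithms
\textbf{31}, 186 (2007).
\bibitem{ghl} A. Garavaglia, R. van der Hofstad, and N. Litvak, \emph{Local weak
convergence for PageRank}, arXiv:1803.06146.
\bibitem{garsia} A. M. Garsia, Ann. Probab. \textbf{1}, 171 (1973).
\bibitem{broder} A. Broder \emph{et al.}, Comput. Netw. \textbf{33}, 309 (2000).
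\end{thebibliography}

\end{document}
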